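\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\zb}{\bar z}
\newcommand{\db}{D_{\bar z}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Span}{Span}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{The types and energies of Willmore $2$-spheres in $S^n$}
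\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma, Pedit and Wang proved that a Willmore $2$-sphere in $S^n$ is either totally isotropic, or strictly $k$-isotropic and $m-k$ adjoint transforms away from a strictly $m$-isotropic branched minimal surface. We turn their classification into an equivalence. In both cases we determine exactly which dimensions $n$, types $(k,m)$ and energies $W$ are realized by full immersions, and which by full embeddings. In particular, in the second case $W\geq 4\pi(m-k+1)(m+k+4)$, and equality is attained in $S^{2m+3}$ for all $0\leq k\leq m$.
\end{abstract}
\maketitle

\indent{\bf MSC(2020)}: 53A31, 53A10, 53C43, 53C28

\tableofcontents

\section{Introduction}

A classification of the critical points of a geometric functional is finished only when one knows which of its cases occur. We study this question for the Willmore functional
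\[
W(y)=\int_{S^2}(|H|^2+1)\,dA
\]
on immersions $y:S^2\to S^n$, normalized so that a round sphere has energy $4\pi$.

For $n=3$ the answer is known. Bryant \cite{Br84} identified Willmore spheres with minimal surfaces in $\R^3$ with embedded planar ends, and their energies are the numbers $4\pi d$ with $d\neq2,3,5,7$ \cite{Br88,Br19,PX,Heller}. The classification was extended to $S^4$ in \cite{Ejiri,Musso,Montiel}, to $S^5$ in \cite{MWW}, and to every $S^n$ by Ma, Pedit and Wang \cite{MPW}.

The work \cite{MPW} attaches two integers $0\leq k\leq m$ to a full Willmore sphere $y$, that is, one not contained in a hypersphere. We call $(k,m)$ the \emph{type} of $y$ (Definition~\ref{def-type}). If $y$ is not totally isotropic, then it is strictly $k$-isotropic and is obtained by $m-k$ adjoint transforms from a strictly $m$-isotropic branched minimal surface in $\R^n$. If $y$ is totally isotropic, then its Hopf differential generates, in $k$ steps, an isotropic normal subbundle of rank $m$.

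These are necessary conditions. Adjoint transforms can create singularities, and the existence of an \emph{immersed} sphere with prescribed $(n,k,m)$ is left open in \cite[Section 10]{MPW}. We solve this problem, with the energy prescribed as well.

\begin{theorem}\label{thm-main}
Let $n\geq3$ and $0\leq k\leq m$.
\begin{enumerate}
\item There is a full, totally isotropic Willmore immersion $S^2\to S^n$ of type $(k,m)$ and energy $4\pi d$ if and only if $n=2m+2$, $m\leq 2k$, and $d$ is an integer with
\[
d\geq (m-k+1)(k+1).
\]
\item There is a full, not totally isotropic Willmore immersion $S^2\to S^n$ of type $(k,m)$ and energy $4\pi d$ if and only if $n\geq 2m+3$, $d$ is an integer with
\[
d\geq (m-k+1)\cdot\max\bigl\{m+k+4,\ \lceil n/2\rceil-m+k\bigr\},
\]
and $(n,k,m,d)$ is neither $(2m+3,m,m,2m+5)$ nor $(3,0,0,7)$.
\end{enumerate}
In both cases an example is obtained from a minimal surface with embedded planar ends by $m-k$ adjoint transforms, each of which is immersed on the whole of $S^2$.
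\end{theorem}

The same question can be answered for embeddings.

\begin{theorem}\label{thm-emb}
Data $(n,k,m,d)$ allowed by Theorem~\ref{thm-main} are realized by an embedding if and only if either $k<m$, or they belong to case {\rm(1)} with $k=m\geq2$ and $d\geq\frac12(m+1)(m+2)$.
\end{theorem}

For example, the Willmore spheres in $S^5$ that have no dual surface have type $(0,1)$. Their energies are $40\pi,44\pi,48\pi,\dots$, and each value is attained by an embedding.

In \cite{MPW}, $m$-isotropic minimal spheres with embedded planar ends are constructed in $\R^{6m+3}$, and the least dimension in which a strictly $m$-isotropic one exists is asked for. The case $k=m$ of Theorem~\ref{thm-main}(2) shows that it is $2m+3$.

\begin{corollary}\label{cor-min}
A full, complete, strictly $m$-isotropic minimal surface of genus zero in $\R^n$ with $d$ ends, all embedded and planar, exists if and only if $d\geq2m+4$ and $2m+3\leq n\leq 2d$, with the exceptions $(n,d)=(2m+3,2m+5)$ and $(m,n,d)=(0,3,7)$.
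\end{corollary}

\subsection{The holomorphic curve and the adjoint sequence}
Both directions of Theorem~\ref{thm-main} use one object. The flat connections of the conformal Gauss map turn $y$ into a holomorphic family $\JJ$ of maximal isotropic subspaces of a fixed vector space, with $\deg\JJ=-W/2\pi$. The proof has three steps.
\begin{enumerate}
\item A Pl\"ucker type inequality bounds $W$ from below by the growth of the derivatives of $\JJ$.
\item An adjoint transform changes $\JJ$ by one line. After $j$ transforms of a minimal surface, $\JJ$ projects onto an osculating bundle of rank $j+1$ of the underlying null curve. This gives the growth, and hence the lower bounds.
\item Global adjoint transforms of a $1$-isotropic sphere are line subbundles of a rank two bundle on $\C P^1$. A generic one is immersed, and its energy is read off from its degree. Starting from explicit minimal surfaces we reach every allowed energy.
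\end{enumerate}
The integrality of $W/4\pi$, conjectured in \cite{MWW}, is a by-product of the degree formula. The content of the theorems is which integers belong to which type.

\subsection{Other related works}
\begin{remark}
The first Willmore sphere without a dual surface was found in $S^6$ by Dorfmeister and Wang \cite{DW}. Immersed examples of type $(0,1)$ in $S^5$ and $S^6$ are due to Ma, Wang and Wang \cite{MWW}, and \cite[Section 10]{MPW} indicates further examples that use one adjoint transform. Montiel \cite{Montiel} studied the energies in $S^4$. From the literature on $S^3$ we use two facts about particular energies: $d=7$ does not occur \cite{Br88,Br19}, and every odd $d\geq9$ does \cite{Heller}.
\end{remark}

\begin{remark}
The curve $\JJ$ is a version of Segal's Grassmannian model of a harmonic map \cite{Segal}, in which energy is also a degree. Lemma~\ref{lem-poly} is Uhlenbeck's argument \cite{Uh}. The harmonic map of an adjoint pair comes from H\'elein \cite{Helein} and Ma \cite{Ma}. Leschke and Pedit \cite{LP} compared energies along Willmore sequences in $S^4$ by means of degrees. The passage from curves in a quadric to planar ends is Bryant's \cite{Br88}, and the isotropic monomial curves of even degree are Barbosa's \cite{Bar}.
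\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec-pre} collects the known results that we use. Section~\ref{sec-curve} constructs $\JJ$, and Section~\ref{sec-seq} proves the lower bounds. Section~\ref{sec-min} treats minimal surfaces. Theorem~\ref{thm-main} is completed in Section~\ref{sec-imm}, and Theorem~\ref{thm-emb} is proved in Section~\ref{sec-emb}.

\section{Willmore surfaces, adjoint transforms and types}\label{sec-pre}

\subsection{Structure equations}
We use the light cone model as in \cite{BPP}. The product $\<\,,\>$ of $\R^{n+2}_1$ is extended complex bilinearly. Let $Y$ be the lift of a conformal immersion $y$ with $\<Y_z,Y_{\zb}\>=\frac12$. The conformal Gauss map is the real bundle $V$ with $V_\C=\Span\{Y,Y_z,Y_{\zb},Y_{z\zb}\}$. Let $N\in V$ be null, with $\<N,Y\>=-1$ and $\<N,Y_z\>=0$. With the Hopf differential $\kappa\in V_\C^\perp$ and the normal connection $D$, we have for $\xi\in\Gamma(V^\perp_\C)$
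\begin{equation}\label{eq-str}
\begin{aligned}
Y_{zz}&=-\tfrac s2Y+\kappa, & N_z&=-2|\kappa|^2Y_z-sY_{\zb}+2\db\kappa,\\
Y_{z\zb}&=-|\kappa|^2Y+\tfrac12N,\quad & \xi_z&=D_z\xi+2\<\xi,\db\kappa\>Y-2\<\xi,\kappa\>Y_{\zb}.
\end{aligned}
\end{equation}
The Ricci equation is $[\db,D_z]\xi=2\<\xi,\kappa\>\bar\kappa-2\<\xi,\bar\kappa\>\kappa$. The Codazzi equation says that $\db\db\kappa+\frac{\bar s}2\kappa$ is real. This vector vanishes exactly when $y$ is Willmore, or equivalently when $V$ is harmonic. In that case $y$ is real analytic. On $S^2$ the Gauss--Bonnet formula gives
\begin{equation}\label{eq-energy}
W(y)-4\pi=2i\int|\kappa|^2\,dz\wedge d\zb .
\end{equation}

The surface is \emph{$k$-isotropic} if $\partial_z^iY$ is isotropic for $i\leq k+1$, or equivalently if $D_z^i\kappa$ is isotropic for $i<k$. It is \emph{strictly} $k$-isotropic if it is not also $(k+1)$-isotropic, and \emph{totally isotropic} if it is $k$-isotropic for all $k$.

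\subsection{Adjoint transforms}
A null line in $V$ other than $[Y]$ is spanned by
\[
\hat Y=\tfrac12|\mu|^2Y+\bar\mu Y_z+\mu Y_{\zb}+N .
\]
Put $\zeta=Y_z+\frac\mu2Y$, $\eta=\db\kappa+\frac{\bar\mu}2\kappa$ and $\theta=\mu_z-\frac12\mu^2-s$. Then
\begin{equation}\label{eq-adj}
\hat Y_z=\tfrac\mu2\hat Y+(\bar\mu_z-2|\kappa|^2)\zeta+\theta\bar\zeta+2\eta .
\end{equation}
The map $\hat y=[\hat Y]$ is an \emph{adjoint transform} of the Willmore surface $y$ if $\theta=0$ and $\<\eta,\eta\>=0$. The second condition is automatic when $y$ is $1$-isotropic.

\begin{theorem}[Ma \cite{Ma}]\label{thm-Ma}
Where an adjoint transform $\hat y$ of $y$ is immersed, it is a Willmore surface and $y$ is an adjoint transform of $\hat y$.
\end{theorem}

If $y$ lies in a hypersphere, so does $\hat y$. Hence two adjoint immersions are both full or both not full.

\subsection{Minimal surfaces}
Write $\R^{n+2}_1=\R e_0\oplus\R^n\oplus\R e_\infty$, with $e_0,e_\infty$ null and $\<e_0,e_\infty\>=-1$. A surface $x$ in $\R^n$ is minimal exactly when $e_\infty\in V$, that is, when the constant $[e_\infty]$ is an adjoint transform. Locally $x=F+\bar F$ with $F$ holomorphic. We put
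\[
f=e_0+F+\tfrac12\<F,F\>e_\infty,\qquad E_i=\Span\{f,f',\dots,f^{(i-1)}\},
\]
and let $\ell_F$ be the dimension of the linear span of the curve $f$. For $i\geq1$ we have $\<f^{(i)},f^{(i)}\>=\<F^{(i)},F^{(i)}\>$. So $x$ is strictly $m$-isotropic exactly when, for $r=m+2$,
\begin{equation}\label{eq-iso}
\<f^{(a)},f^{(b)}\>\equiv0\ \text{ for }a+b<2r,\qquad \<f^{(r)},f^{(r)}\>\not\equiv0 .
\end{equation}
Equivalently, $\<f(z),f(w)\>$ vanishes to order exactly $2r$ along the diagonal. The Gram determinant of $f,\dots,f^{(2r)}$ is then $\pm\<f^{(r)},f^{(r)}\>^{2r+1}$. Also, $x$ lies in an affine space of dimension at most $2(\ell_F-1)$. Thus a full, strictly $m$-isotropic minimal surface satisfies
\begin{equation}\label{eq-ell}
\max\{2m+5,\ \lceil n/2\rceil+1\}\leq\ell_F\leq n+2 .
\end{equation}

A minimal surface closes up to a Willmore immersion of $S^2$ exactly when $F$ is rational and unbranched with only simple poles. The poles are the embedded planar ends. If there are $d$ of them, then $\deg f=d$ and $W=4\pi d$ \cite{Br84,Br88,Ejiri}.

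\subsection{The type of a Willmore sphere}
Put $\Pi_{-1}=0$ and
\[
\Pi_i=\Span\{D_z^a\kappa,\ \db D_z^a\kappa:\ 0\leq a\leq i\}.
\]
We use the following results of Ma, Pedit and Wang.

\begin{theorem}[{\cite[Theorems 1.1, 4.2, 6.1 and Lemma 4.3]{MPW}}]\label{thm-MPW}
Let $y:S^2\to S^n$ be a full Willmore immersion.
\begin{enumerate}
\item If $y$ is totally isotropic, each $\Pi_i$ extends to an isotropic $\db$-invariant subbundle of $V_\C^\perp$, and generically $\Pi_{i+1}=\Pi_i+D_z\Pi_i$ for $i\geq0$.
\item If $y$ is strictly $k$-isotropic, there are Willmore surfaces $y=y^k,\dots,y^m$ on an open dense set, each adjoint to the previous one, such that $y^i$ is strictly $i$-isotropic and $y^m$ is M\"obius congruent to a minimal surface in $\R^n$.
\end{enumerate}
\end{theorem}

\begin{definition}[{cf.\ \cite[Remark 7.4]{MPW}}]\label{def-type}
In case {\rm(2)} the type of $y$ is $(k,m)$. In case {\rm(1)} it is $(k,m)$, where $k$ is the least integer with $\Pi_{k-1}=\Pi_k$, and $m=\rk\Pi_k$.
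\end{definition}

Corollary~\ref{cor-unique} confirms that $y$ determines $m$ in case (2). In case (1) the bundle $\Pi=\Pi_k$ is parallel, so $V_\C\oplus\Pi\oplus\bar\Pi$ is constant and $n=2m+2$. The ranks of $\Pi_i/\Pi_{i-1}$, $0\leq i<k$, are non-increasing and lie in $\{1,2\}$. So exactly the first $m-k$ of them equal $2$, and $k\leq m\leq 2k$.

\section{The holomorphic curve associated to a Willmore $2$-sphere}\label{sec-curve}

Let $y$ be a Willmore immersion. Write the trivial connection as $D+B$, where $D$ preserves $V$ and $V^\perp$ and $B$ exchanges them. Harmonicity of $V$ says that $\db B_z=0$, and that
\[
\nabla=D+\lambda^{-1}B_z\,dz+\lambda B_{\zb}\,d\zb
\]
is flat for every $\lambda\in\C^*$. We let $\nabla$ act on the bundle of Laurent polynomials
\[
\HH=\bigoplus_{i\in\mathbb Z}\HH_i,\qquad \HH_i=\lambda^iV_\C\ \ (i\text{ even}),\qquad \HH_i=\lambda^iV_\C^\perp\ \ (i\text{ odd}).
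\]
It preserves the $\C[\lambda^{\pm2}]$-valued product $\<\,,\>$. Orthogonal complements in $\HH$ are taken with respect to the \emph{constant term} of this product. For example, $\HH_{>0}^\perp=\HH_{\geq0}$. Define
\[
T=\Span\{Y,Y_{\zb}\},\qquad \JJ=T\oplus\HH_{>0},\qquad \QQ=\HH_{\geq0}/\JJ=V_\C/T .
\]
For a holomorphic subbundle $\mathcal E$, let $\mathcal E^{(i)}$ be the subbundle generated by its sections and their first $i$ derivatives $\nabla_z$. By \eqref{eq-str}, $B_zT=0$ and $\db T\subset T$. So $\JJ$ is holomorphic, and
\begin{equation}\label{eq-J}
\JJ^\perp=\JJ,\qquad \JJ^{(1)}=\HH_{\geq0},\qquad \JJ^{(2)}=\lambda^{-1}\Pi_0\oplus\HH_{\geq0}.
\end{equation}
In the rest of this section $y$ is defined on $S^2$.

\begin{lemma}\label{lem-poly}
Parallel transport identifies $\HH$ with $S^2\times\mathbb H$, where $\mathbb H$ is the fibre at a point $p_0$. For some $M$ we have $\mathbb H_{>M}\subset\HH_{>0}$ and $\HH_{\geq0}\subset\mathbb H_{\geq-M}$ at all points.
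\end{lemma}

\begin{proof}
Let $\Phi(\lambda)=\sum\lambda^i\Phi_i$ be the parallel orthogonal frame which is the identity at $p_0$. Then $D_z\Phi_i=-B_z\Phi_{i+1}$ and $\db\Phi_{i+1}=-B_{\zb}\Phi_i$, so
\[
\db D_z\Phi_i=B_zB_{\zb}\Phi_i .
\]
The global solutions of this elliptic system are analytic and form a finite dimensional space. So the nonzero ones have bounded vanishing order at $p_0$. On the other hand, a derivative of $\Phi$ of order $a$ at $p_0$ involves only powers $\lambda^i$ with $|i|\leq a$. Thus $\Phi_i$ vanishes to order at least $|i|$, and $\Phi$ is a Laurent polynomial. So is its inverse, which is its adjoint. Finally, reflection in $V$ conjugates $\nabla$ at $\lambda$ to $\nabla$ at $-\lambda$, so $\Phi$ maps $\mathbb H$ onto the fibres of $\HH$.
\end{proof}

All our subbundles can therefore be viewed inside the trivial bundle with the finite dimensional, nondegenerate fibre $\mathbb H_{\geq-M}/\mathbb H_{>M}$. Their degrees do not depend on $M$, and $\deg\mathcal E^\perp=\deg\mathcal E$.

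\begin{lemma}\label{lem-deg}
Let $W(y)=4\pi d$. Then $\deg\QQ=2$, $\deg\JJ=-2d$, and $d$ is an integer.
\end{lemma}

\begin{proof}
The bundle $\C Y$ is trivial and $T/\C Y\cong T^{0,1}S^2$. So $\deg T=-2$, and $\QQ\cong T^*$ has degree $2$.

Let $P$ be the projection onto $\HH_{>0}$ along $\HH_{\leq0}$. It descends to $\mathbb H_{\geq-M}/\mathbb H_{>M}$. The only nonzero block of $\nabla_zP$ is $\lambda^{-1}B_z:\HH_1\to\HH_0$, and that of $\nabla_{\zb}P$ is $-\lambda B_{\zb}:\HH_0\to\HH_1$. Hence $P[\nabla_zP,\nabla_{\zb}P]$ is the endomorphism $B_{\zb}B_z:\xi\mapsto-2\<\xi,\kappa\>\bar\kappa$ of $\HH_1$. By the Chern--Weil formula and \eqref{eq-energy},
\[
\deg\HH_{>0}=\frac i{2\pi}\int-2|\kappa|^2\,dz\wedge d\zb=2-2d .
\]
Thus $\deg\JJ=-2d$. On a variety of maximal isotropic subspaces, the determinant of the tautological bundle is the square of the pure spinor line bundle. So $\deg\JJ$ is even.
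\end{proof}

\begin{proposition}\label{prop-pl}
Suppose that $\rk\JJ^{(c)}/\JJ=2c$, and let $\ell=\rk\JJ^{(\infty)}/\JJ$. Then $d\geq c(\ell-c)$.
\end{proposition}

\begin{proof}
Put $\JJ^{(-i)}=(\JJ^{(i)})^\perp$. Its holomorphic sections are those sections of $\JJ$ whose first $i$ derivatives lie in $\JJ$. For $i\in\mathbb Z$ let $\QQ_i=\JJ^{(i)}/\JJ^{(i-1)}$. Differentiation gives holomorphic maps $\QQ_i\to\QQ_{i+1}\otimes\OO(-2)$. They are generically injective for $i\leq0$ and generically surjective for $i\geq1$. Since $\QQ_1=\QQ$ has rank two, the hypothesis forces $\QQ_1,\dots,\QQ_c$ all to have rank two. So the maps are generically injective for every $i<c$.

Taking determinants gives $\deg\QQ_i\geq4i-2$ for $1\leq i\leq c$. Therefore
\[
\deg\JJ^{(-c)}=\deg\JJ^{(c)}\geq-2d+2c^2 .
\]
The space $\JJ^{(-\infty)}$ is constant, and $\JJ^{(-c)}/\JJ^{(-\infty)}$ is a sum of $\ell-2c$ line bundles. A summand $\OO(-e)$ is spanned by a vector polynomial $\psi$ of degree $e$. This polynomial has a nonzero class in some $\QQ_i$ with $i\leq-c$. Then $\psi^{(2c)}$ has a nonzero class in $\QQ_{i+2c}$, so $e\geq2c$. Hence $\deg\JJ^{(-c)}\leq-2c(\ell-2c)$, and the two inequalities give the claim.
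\end{proof}

\section{The sequence of adjoint surfaces and the lower bounds}\label{sec-seq}

The two lemmas of this section are local, and we shrink the domain whenever convenient.

\begin{lemma}\label{lem-gauge}
Let $\hat y$ be an immersed adjoint transform of $y$. There is a parallel, $\C[\lambda^{\pm2}]$-linear isometry between their bundles $\HH$ and $\hat\HH$, fixing $Y$ and $\hat Y$, under which $\KK=\JJ\cap\hat\JJ$ satisfies
\begin{equation}\label{eq-K}
\JJ=\KK\oplus\C Y,\qquad \hat\JJ=\KK\oplus\C\hat Y,\qquad \KK^{(1)}\subset\KK^\perp=\JJ+\hat\JJ\subset\JJ^{(1)}.
\end{equation}
If instead $\hat y$ is constant, \eqref{eq-K} holds with a parallel subbundle $\hat\JJ=\hat\JJ^\perp$ of $\HH$.
\end{lemma}

\begin{proof}
Let $L=\Span\{Y,\hat Y\}$. Define $(\HH^L,\nabla^L)$ in the same way as $(\HH,\nabla)$, with $L$ in place of $V$. Let $G$ be the identity on $L$ and on $V^\perp$, and let $G\zeta=\lambda^{-1}\zeta$ and $G\bar\zeta=\lambda\bar\zeta$. This is an isometry $\HH\to\HH^L$, and $G\JJ=\C Y\oplus\HH^L_{>0}$.

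By \eqref{eq-str}, \eqref{eq-adj} and $\theta=0$, the only off-diagonal blocks of $\partial_z$ in the splitting $L\oplus\C\zeta\oplus\C\bar\zeta\oplus V^\perp$ are
\[
L\to\C\zeta,\ \ \C\bar\zeta\to L;\qquad L\rightleftarrows V^\perp;\qquad \C\zeta\to V^\perp,\ \ V^\perp\to\C\bar\zeta .
\]
In $\nabla_z$ these three groups carry the factors $1,\lambda^{-1},\lambda^{-1}$. After conjugation by $G$ they carry $\lambda^{-1},\lambda^{-1},1$, as they do in $\nabla^L_z$. The computation for $\partial_{\zb}$ is conjugate. So $G$ is parallel.

By Theorem~\ref{thm-Ma} the same applies to $\hat y$, with the same $L$, and $\hat\JJ$ becomes $\C\hat Y\oplus\HH^L_{>0}$. If $\hat y$ is constant, we define $\hat\JJ$ by this formula. It is then parallel, because the $L$-component of the derivative of a section of $L^\perp$ lies in $\C\hat Y$. In both cases $\KK=\HH^L_{>0}$, and \eqref{eq-K} follows.
\end{proof}

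A sequence of surfaces, each adjoint to its neighbours, is \emph{reduced} if $y_{i+1}\not\equiv y_{i-1}$ for all $i$. Its members are immersed, except that the two end members may be constant. Lemma~\ref{lem-gauge} places all the bundles $\JJ_i$ of such a sequence in one flat bundle.

Consider a reduced sequence $y_{-1},y_0,\dots,y_j$ with $y_{-1}=[e_\infty]$, so that $y_0$ is a minimal surface $x=F+\bar F$. For $v\in\C^n$ let $\tau_v$ be the translation
\[
e_0\mapsto e_0+v+\tfrac12\<v,v\>e_\infty,\qquad w\mapsto w+\<w,v\>e_\infty\ \ (w\in\C^n),\qquad e_\infty\mapsto e_\infty .
\]
For the first pair, $L=\tau_x\Span\{e_0,e_\infty\}$. The form $\tau_x^{-1}d\tau_x$ is off-diagonal and linear in $dx$. So $\tau_{x_\lambda}\tau_x^{-1}$, with $x_\lambda=\lambda^{-1}F+\lambda\bar F$, is a parallel trivialization of $\HH^L$. In it, $\JJ_{-1}$ is the $\tau_{x_\lambda}$-invariant space
\[
\Lambda=\C[\lambda^2]\cdot\bigl(\C\lambda^2e_0\oplus\lambda\C^n\oplus\C e_\infty\bigr).
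\]
Let $\pi$ be the quotient map by $\Lambda$. We identify $\lambda^{-2}\Lambda/\Lambda$ with $\C^{n+2}$ by means of $e_0$, $\lambda^{-1}\C^n$ and $\lambda^{-2}e_\infty$. The coefficient of $\lambda^{-2}$ in $\<\,,\>$ then becomes the usual product. The lift $\tau_{x_\lambda}e_0$ of $y_0$ is mapped by $\pi$ to the curve $f$.

\begin{lemma}\label{lem-osc}
Let $c=j+1\leq\ell_F$.
\begin{enumerate}
\item We have $\pi(\JJ_j)=E_c$.
\item If $y_j$ is immersed and $c<\ell_F$, then for all $i\geq c$
\[
\rk\JJ_j^{(i)}/\JJ_j=c+\min\{i,\ \ell_F-c\}.
\]
\item Let $y_j$ be immersed. If $x$ is strictly $m$-isotropic and $j\leq m$, then $y_j$ is strictly $(m-j)$-isotropic. If $x$ is totally isotropic, so is $y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show $\pi(\JJ_i)=E_{i+1}$ by induction. This holds for $i=-1,0$. Assume it for $i-1$ and $i$, where $i<j$. Comparing hyperplanes of $\JJ_i$, we get
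\begin{equation}\label{eq-hyp}
\JJ_i\cap\JJ_{i-1}=\JJ_i\cap\pi^{-1}(E_i).
\end{equation}
Let $\KK=\JJ_i\cap\JJ_{i+1}$ and $\mathcal N=\KK+(\Lambda\cap\KK^\perp)$. Then $\mathcal N^\perp=\mathcal N$. The plane $\KK^\perp/\KK$ has just two null lines, so $\mathcal N$ is $\JJ_i$ or $\JJ_{i+1}$. Moreover $\pi(\mathcal N)=\pi(\KK)$ is a hyperplane in $\pi(\KK^\perp)$.

Suppose $\mathcal N=\JJ_{i+1}$. Then $\pi(\KK^\perp)=E_{i+1}$. By \eqref{eq-K} the derivative of $\pi(\KK)$ lies in $E_{i+1}$. Since $E_{i+2}\neq E_{i+1}$, this forces $\pi(\KK)=E_i$, so $\KK=\JJ_i\cap\JJ_{i-1}$ by \eqref{eq-hyp}. But the line $\KK^\perp/\JJ_i$ is spanned by $N+\bar\mu Y_z$ and so determines the adjoint transform. Thus $y_{i+1}=y_{i-1}$, which is excluded.

Hence $\mathcal N=\JJ_i$. Now $\pi(\JJ_{i+1})=\pi(\KK^\perp)$ has rank $i+2$ and lies in $\pi(\JJ_i^{(1)})=E_{i+2}$.

(2) Write $\JJ=\JJ_j$. The bundle $\pi(\JJ^{(i)})/\pi(\JJ)=E_{c+i}/E_c$ has rank $\min\{i,\ell_F-c\}$. The kernel of the map onto it from $\JJ^{(i)}/\JJ$ is $(\Lambda\cap\JJ^{(i)})/(\Lambda\cap\JJ)$, which is dual to $\pi(\JJ)/\pi(\JJ^{(-i)})$. A section of $E_c$ whose first $c$ derivatives lie in $E_c$ is zero. So $\pi(\JJ^{(-i)})=0$, and the kernel has rank $c$.

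(3) Let $Y$ and $\kappa$ belong to $y_j$. By \eqref{eq-K} and \eqref{eq-hyp}, $\pi(Y)\equiv\sigma f^{(j)}$ modulo $E_j$, with $\sigma\neq0$. Suppose that $y_j$ is $k$-isotropic and $j+k\leq m$, where $m=\infty$ in the totally isotropic case. By \eqref{eq-str}, $\nabla_z^{k+2}Y$ equals $\lambda^{-1}D_z^k\kappa$ plus a combination of $Y$, $Y_z$ and the $D_z^a\kappa$ with $a<k$. These vectors span an isotropic space orthogonal to $D_z^k\kappa$. So the square of $\nabla_z^{k+2}Y$ is $\lambda^{-2}\<D_z^k\kappa,D_z^k\kappa\>$. Taking the coefficient of $\lambda^{-2}$ and using \eqref{eq-iso}, we get
\[
\<D_z^k\kappa,D_z^k\kappa\>=\sigma^2\<f^{(j+k+2)},f^{(j+k+2)}\>.
\]
This vanishes identically exactly when $j+k<m$. Induction on $k$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor-unique}
In Theorem~\ref{thm-MPW}{\rm(2)}, $m-k$ is the least number of adjoint transforms that lead, on any open set, from $y$ to a minimal surface in $\R^n$. In particular $y$ determines $m$.
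\end{corollary}

\begin{proof}
Take a shortest such sequence, and append to it and to $y^k,\dots,y^m$ their points at infinity. Both sequences are reduced. If they differ, join them at the place where they first separate. This gives a reduced sequence with $y_0=y^m$ which ends in a constant $y_j$ with $j\leq2m+1$. By Lemmas~\ref{lem-gauge} and \ref{lem-osc}(1), $E_{j+1}$ is constant. This contradicts $\ell_F\geq2m+5$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm-main}]
Put $c=m-k+1$. By Lemma~\ref{lem-deg}, $d$ is an integer.

In case (1) we have seen that $n=2m+2$ and $m\leq2k$. Since $B_z\Pi=0$, we have $\JJ^{(i+2)}=\lambda^{-1}\Pi_i\oplus\HH_{\geq0}$ for all $i\geq-1$. So Proposition~\ref{prop-pl} applies with $\ell=m+2$ and gives $d\geq c(k+1)$.

In case (2), $y^m$ is full, so \eqref{eq-ell} holds. In particular $n\geq2m+3$ and $2c\leq\ell_F$. By Lemma~\ref{lem-osc}(2), Proposition~\ref{prop-pl} applies with $\ell=\ell_F$. Thus $d\geq c(\ell_F-c)$, and \eqref{eq-ell} gives the stated bound.
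\end{proof}

\section{Isotropic minimal surfaces with embedded planar ends}\label{sec-min}

Here we prove Corollary~\ref{cor-min}, which is the case $k=m$ of Theorem~\ref{thm-main}(2). Put $r=m+2$.

Let $f:\C P^1\to\PP(\C^{n+2})$, $n\geq3$, be a linearly full curve of degree $d$ that satisfies \eqref{eq-iso} for some nondegenerate symmetric form. The null lines orthogonal to both $f(p)$ and $f'(p)$ for some $p$ form a set of dimension less than $n$. So there is a null vector $e_\infty$ such that $\<f,e_\infty\>$ has $d$ simple zeros. Normalizing $f=e_0+F+\frac12\<F,F\>e_\infty$, we obtain a full, strictly $m$-isotropic minimal surface $F+\bar F$ in $\R^n$. It has $d$ embedded planar ends and the same branch points as $f$. So we look for such curves $f$.

\begin{lemma}\label{lem-mono}
Let $A\subset\{0,\dots,d\}$ contain $0$ and be invariant under $a\mapsto d-a$. Assume $|A|=2r+1$ if $d$ is even, and $|A|=2r+2$ if $d$ is odd. Then $f=(z^a)_{a\in A}$ satisfies \eqref{eq-iso} for a nondegenerate symmetric form. It is unbranched if $1\in A$.
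\end{lemma}

\begin{proof}
Let $w_a=\prod_{b\in A\setminus\{a\}}(a-b)^{-1}$. By Lagrange interpolation, $\sum w_aa^i$ is $0$ for $i<|A|-1$ and $1$ for $i=|A|-1$. Put $c_a=w_a$ for even $d$, and $c_a=(a-\frac d2)w_a$ for odd $d$. Then $c_a=c_{d-a}\neq0$, and the first nonzero moment $\sum c_aa^i$ has $i=2r$. For the form $\<u,v\>=\sum c_au_av_{d-a}$ we get $\<f(z),f(w)\>=w^d\sum c_a(z/w)^a$, which vanishes to order exactly $2r$ at $z=w$. The last claim is clear.
\end{proof}

Monomials cannot give odd degree in $\C^{2r+1}$. We use binomials instead. Their shape was suggested by the theory of self-dual spaces of polynomials \cite{MV}, but the verification is direct.

\begin{lemma}\label{lem-odd}
For $q>r\geq3$ there is an unbranched, linearly full curve of degree $2q+1$ in $\PP(\C^{2r+1})$ that satisfies \eqref{eq-iso} for a nondegenerate symmetric form.
\end{lemma}

\begin{proof}
Let $A=\{0,\pm1,\dots,\pm(r-2),\pm(q-1),\pm q\}$ and $p(u)=\prod_{a\in A}(u-a)$. Put
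\begin{gather*}
\gamma=\frac{(r-2)q(q-1)}r,\qquad \nu=\sqrt{\gamma+\tfrac14},\qquad \nu_\pm=\nu\pm\tfrac12,\\
\Delta(u)=(\gamma-u^2)^2-u^2=(u^2-\nu_+^2)(u^2-\nu_-^2).
\end{gather*}
Since $(r-2)(r-1)<\gamma<(q-2)(q-1)$, we have $r-2<\nu_-<\nu_+<q-1$. So $p$ and $\Delta$ have no common root. We claim that
\begin{equation}\label{eq-nu}
p(\nu_+)/\nu_+=p(\nu_-)/\nu_- .
\end{equation}
Indeed, the quotient of the two sides telescopes to $g(\nu)/g(-\nu)$, where
\[
g(u)=(u-\tfrac12)(u+r-\tfrac32)\bigl((u+1)^2-(q-\tfrac12)^2\bigr).
\]
The odd part of $g$ is $ru(u^2-\gamma-\frac14)$, which vanishes at $\nu$.

Now let $z=e^\sigma$, and define $f=(\varphi_a)_{a\in A}$ by
\[
\varphi_u(\sigma)=e^{u\sigma}\bigl(u\cosh\tfrac\sigma2+(\gamma-u^2)\sinh\tfrac\sigma2\bigr).
\]
Then $2z^{q+1/2}\varphi_a=z^{q+a}\bigl((a+\gamma-a^2)z+(a-\gamma+a^2)\bigr)$, and the product of the two coefficients is $-\Delta(a)\neq0$. So these polynomials are independent. Their orders at $0$ include $0$ and $1$, and their two highest degrees are $2q$ and $2q+1$. Suppose that $\alpha\varphi_a'(\sigma)+\beta\varphi_a(\sigma)=0$ for all $a\in A$. After division by $e^{a\sigma}$ this is a cubic in $a$ with at least seven roots. Its coefficients give $\alpha=\beta=0$. Hence $f$ is unbranched of degree $2q+1$.

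Take the symmetric form $\<v,w\>=\sum_{a\in A}v_aw_{-a}/(p'(a)\Delta(a))$. Then $\<f(\sigma),f(\tau)\>$ is the sum of the residues at the points of $A$ of
\[
\frac{\varphi_u(\sigma)\varphi_{-u}(\tau)}{p(u)\Delta(u)}\,du .
\]
We have $\varphi_{\nu_\pm}(\sigma)=\nu_\pm e^{\nu\sigma}$ and $\varphi_{-\nu_\pm}(\tau)=-\nu_\pm e^{-\nu\tau}$. So the residues at $\nu_\pm$ are $\mp\nu_\pm e^{\nu(\sigma-\tau)}/(4\nu p(\nu_\pm))$, and they cancel by \eqref{eq-nu}. The residues at $-\nu_\pm$ cancel in the same way. We may therefore integrate over a large circle, on which the integrand is
\[
e^{u(\sigma-\tau)}\bigl(\sinh\tfrac\sigma2\sinh\tfrac\tau2\ u^{-2r-1}+O(u^{-2r-2})\bigr).
\]
This gives $\<f(\sigma),f(\tau)\>=\sinh\frac\sigma2\sinh\frac\tau2\,(\sigma-\tau)^{2r}/(2r)!+O((\sigma-\tau)^{2r+1})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-min}]
\emph{Non-existence.} The inequalities were proved in Section~\ref{sec-seq}, and $(m,n,d)=(0,3,7)$ is excluded by Bryant \cite{Br88,Br19}. Suppose $n=2m+3$ and $d=2m+5$. Then $f$ is a linearly full curve of degree $2r+1$ in $\PP(\C^{2r+1})$. Its Wronskian has $(2r+1)(d-2r)>0$ zeros on $\C P^1$. The square of the Wronskian is a constant multiple of $\<f^{(r)},f^{(r)}\>^{2r+1}$, so each zero has order at least $2r+1$. But the vanishing sequence of $f$ at a point is $\{0,\dots,2r+1\}$ with one element $a\geq1$ removed. The Wronskian has order $2r+1-a$ there, a contradiction.

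\emph{Existence in the lowest dimension $n_0$.} For even $d\geq2m+4$, Lemma~\ref{lem-mono} gives an example with $n_0=2m+3$. For odd $d\geq2m+7$ and $m\geq1$, Lemma~\ref{lem-odd} does so. For odd $d\geq9$ and $m=0$, examples in $\R^3$ are given in \cite{Heller}. In the two exceptional cases $d$ is odd, and Lemma~\ref{lem-mono} gives an example with $n_0=2m+4$.

\emph{Raising the dimension.} Let $\mathcal R\cong\C^d$ be the space of rational functions with at most simple poles at the ends and no other poles, modulo constants. Let $S\subset\mathcal R$ be the real span of the components of $F$. The affine hull of $F+\bar F$ has dimension $\dim_\R S$. For $g\in\mathcal R$, replacing $F$ by $(F,g,ig)$ preserves the ends, the immersion property and the isotropy order, and it replaces $S$ by $S+\C g$.

In the examples above the components of $F$ are independent over $\C$, so $S$ is not a complex subspace. Choosing $g\in S$ with $ig\notin S$ gives dimension $n_0+1$. Whenever $\dim S\leq2d-2$, a generic $g$ raises the dimension by two. Hence every $n$ with $n_0\leq n\leq 2d$ occurs.
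\end{proof}

\section{Construction of immersed examples}\label{sec-imm}

\subsection{Global adjoint transforms}
Let $y:S^2\to S^n$ be a full $1$-isotropic Willmore immersion. Let $\mathcal S\to S^2$ be the bundle of null lines in $V$, whose fibres are the mean curvature spheres, and let $\iota:\mathcal S\to S^n$ be the natural map.

A null line of $V$ lies in a unique isotropic plane of $V_\C$ that meets $T$ in a line. Projecting this plane to $\QQ$ identifies $\mathcal S$ with $\PP(\QQ)$. Explicitly, $[\hat Y]\mapsto[N+\bar\mu Y_z]$ and $[Y]\mapsto[Y_z]$. Modulo $T$ we have
\[
\db(N+\bar\mu Y_z)\equiv\tfrac{\bar\mu}2(N+\bar\mu Y_z)+\bar\theta Y_z,\qquad \db Y_z\equiv\tfrac12N .
\]
So a holomorphic line subbundle $\MM\subset\QQ$ defines an analytic map $\hat y:S^2\to S^n$, which is an adjoint transform of $y$ on the open dense set where $\hat y\neq y$.

The nonzero holomorphic map $B_z\,dz$ on $\QQ$ sends $N+\bar\mu Y_z$ to $2\eta\,dz$. Let $\Sigma\subset\mathcal S$ be the union of the section $y$, the finitely many fibres where the rank of this map drops, and the section defined by its kernel if the generic rank is one. Then $\dim_\R\Sigma=2$. Off $\Sigma$ the vector $\eta$ is nonzero and isotropic, so $\iota$ is an immersion there by \eqref{eq-adj}.

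\begin{proposition}\label{prop-step}
Suppose that $W(y)=4\pi d$ and that $\QQ$ has a holomorphic line subbundle $\MM_0$ of degree $e\geq2$. Let $t\geq0$ be an integer and put $\hat e=e-2+t$. Then $\QQ$ has line subbundles $\MM\neq\MM_0$ of degree $-\hat e$, and for almost every one of them:
\begin{enumerate}
\item $\hat y:S^2\to S^n$ is a Willmore immersion;
\item $W(\hat y)=4\pi(d+\hat e)$;
\item as an adjoint transform of $\hat y$, the surface $y$ is given by a line subbundle of $\hat\QQ$ of degree $\hat e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $H^1(\OO(2e-2))=0$, we have $\QQ\cong\MM_0\oplus\OO(2-e)$. So the subbundles of degree $-\hat e$ are given by the pairs
\[
(\phi,\chi)\in H^0(\OO(2e-2+t))\oplus H^0(\OO(t))
\]
without common zeros. These form a nonempty open set $\mathcal P$, on which $\chi\not\equiv0$. If $t\geq1$, the $1$-jets of $\phi$ and $\chi$ at one point, or their values at two points, can be prescribed freely. If $t=0$, the same holds for $\phi/\chi$. Hence taking the $1$-jet of the section $\MM$ of $\mathcal S$ at one point, or its values at two distinct points, is a submersion on $\mathcal P$.

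(1) Suppose $d\hat y(p)=0$. The $V^\perp$-component of this equation puts $\MM(p)$ in $\Sigma$. The $V$-component says that the section is $D$-horizontal at $p$, so its $1$-jet is determined by its value. Such jets form a set of real dimension at most $2$ in the $6$-dimensional manifold of $1$-jets of holomorphic sections. Its preimage in $\mathcal P\times S^2$ has codimension at least $4$, and so projects to a null set in $\mathcal P$. Outside this null set $\hat y$ is a conformal immersion. It is Willmore by Theorem~\ref{thm-Ma} and continuity.

(2), (3) By Lemma~\ref{lem-poly}, the identification of Lemma~\ref{lem-gauge} over a disc extends to a parallel identification $\HH\cong\hat\HH$ over $S^2$. Let $\mathcal A\subset\HH_{\geq0}$ be the preimage of $\MM$. The inclusions $\mathcal A^\perp\subset\hat\JJ\subset\mathcal A\subset\hat\JJ^{(1)}$ hold on the disc, hence everywhere. The two null lines of the nondegenerate plane $\mathcal A/\mathcal A^\perp$ never coincide. By continuity they are $\JJ/\mathcal A^\perp$ and $\hat\JJ/\mathcal A^\perp$ at every point, and they are dual to each other. Therefore
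\[
\hat\JJ/\mathcal A^\perp\cong\mathcal A/\JJ=\MM,\qquad \mathcal A/\hat\JJ\cong\JJ/\mathcal A^\perp\cong\MM^{-1}.
\]
So $\deg\hat\JJ=\deg\JJ+2\deg\MM$, and (2) follows from Lemma~\ref{lem-deg}. The line bundle in (3) is $\mathcal A/\hat\JJ$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
It remains to construct the examples in case (1), and in case (2) with $k<m$. Put $j=m-k$ and $c=j+1$. We first choose a full minimal surface $y_0$ in $\R^n$ with $d_0$ embedded planar ends.

In case (1) put $\ell=m+2$. For any $d_0\geq\ell-1$, a generic projection of the rational normal curve of degree $d_0$ is an immersed, linearly full curve in $\C P^{m+1}$. In a generic affine chart it is a map $g$ with $d_0$ simple poles. We take $F=(g,ig)$. This surface is totally isotropic and has $\ell_F=\ell$.

In case (2) put $\ell=\max\{2m+5,\lceil n/2\rceil+1\}$. Corollary~\ref{cor-min} provides a strictly $m$-isotropic $y_0$ with $d_0=\ell-1$. In both cases $2c\leq\ell\leq\ell_F$.

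If $j=0$, we take $d_0=d$. If $j\geq1$, we take $d_0=\ell-1$ and iterate. The constant $e_\infty$ defines a holomorphic section of the bundle $\QQ$ of $y_0$, which vanishes exactly at the ends. These zeros are simple, since $-\<e_\infty,Y\>$ has a nondegenerate minimum at each end. So this section spans a subbundle $\MM_0$ of degree $d_0$.

Apply Proposition~\ref{prop-step} $j$ times, always taking for $\MM_0$ the subbundle of the previous surface. Use $t=0$ in all steps but the last. The successive values of $e$ are $\ell-1-2i\geq3$ for $0\leq i<j$, so every step is allowed. We obtain a reduced sequence $[e_\infty],y_0,\dots,y_j$ in which $y_0,\dots,y_j$ are full Willmore immersions of $S^2$, and
\[
\frac{W(y_j)}{4\pi}=\sum_{i=0}^{j}(\ell-1-2i)+t=c(\ell-c)+t .
\]
Here $t\geq0$ is arbitrary, and $c(\ell-c)$ is the lower bound in the theorem.

We check the type. In case (2), $y_i$ is strictly $(m-i)$-isotropic by Lemma~\ref{lem-osc}(3), so $y_j$ has type $(k,m)$. In case (1), $y_j$ is totally isotropic and full in $S^{2m+2}$. By Lemma~\ref{lem-osc}(2), the sequence $\JJ^{(i)}=\lambda^{-1}\Pi_{i-2}\oplus\HH_{\geq0}$ first becomes stationary at $i=\ell-c=k+1$. So the type is again $(k,m)$. \qed

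\begin{remark}\label{rem-branch}
We shall once apply Proposition~\ref{prop-step} to a minimal surface with $d_0$ embedded planar ends and $b$ simple branch points. The line $[F']$ extends across the branch points, so $V$ and $T$ extend analytically, and $\nabla$ remains flat. Now $\deg T=-2-b$, and the left side of \eqref{eq-energy} becomes $W-2\pi(2+b)$, with $W=4\pi d_0$. Hence $\deg\JJ=-2d_0$ as before, while $\deg\QQ=2+b$. We add the fibres over the branch points to $\Sigma$. If $2d_0-2-b\geq1$, the proof is unchanged and gives immersions of energy $4\pi(2d_0-2-b+t)$.
\end{remark}

\section{Embedded Willmore $2$-spheres}\label{sec-emb}

\subsection{The case $k<m$}
We say that $y$ has a \emph{double sheet} if $y\circ\sigma=y$ for a diffeomorphism $\sigma$ between two disjoint discs.

\begin{lemma}\label{lem-emb}
In Proposition~\ref{prop-step} and Remark~\ref{rem-branch}, almost every $\hat y$ is an embedding in each of the following cases:
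\begin{enumerate}
\item[(a)] $y$ is minimal in $\R^n$ with no double sheet, $n\geq5$, $\MM_0$ is defined by $e_\infty$, and $t\leq1$;
\item[(b)] $y$ is embedded, $\rk\Pi_0=2$, and $n\geq7$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $\hat y$ takes the value $[e_\infty]$ only at zeros of $\chi$, hence at most once. We put $\mathcal S^*=\mathcal S\setminus\iota^{-1}[e_\infty]$ in case (a), and $\mathcal S^*=\mathcal S$ in case (b). In both cases $\iota$ has countable fibres on $\mathcal S^*$.

Let $\Gamma\subset\mathcal S^*\times\mathcal S^*$ be the analytic set of pairs that lie over distinct points and have the same image. It suffices to show $\dim\Gamma\leq3$. For then the preimage of $\Gamma$ in $\mathcal P\times(S^2\times S^2\setminus\text{diagonal})$ has codimension at least $5$, and it projects to a null set in $\mathcal P$.

Suppose $\dim\Gamma\geq4$. Both projections of $\Gamma$ have countable fibres. So there are two open sets in $\mathcal S^*\setminus\Sigma$, over disjoint discs, which $\iota$ embeds onto the same $4$-manifold $X$. This gives two foliations of $X$ by pieces of mean curvature spheres. We show below that they coincide. Then $V\circ\sigma=V$ for a diffeomorphism $\sigma$ between disjoint discs. The map $y\circ\sigma$ is a nonconstant section of $\mathcal S$ whose lift has its derivative in $V$. It therefore lies in $\Sigma$ and equals $y$. This is a double sheet, a contradiction.

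In case (a), $X$ is parametrized by $x+aF'+\overline{aF'}$. Its complexified tangent space is spanned by $F',F''$ and their conjugates. This space depends only on $z$. Generically it does not contain $F'''$, because $x$ is full and $n\geq5$, and so it is an immersed function of $z$. Hence both foliations consist of level sets of the Gauss map of $X\subset\R^n$.

In case (b) we show that, at a generic point, a round $2$-sphere in $X$ must be tangent to the fibre. First, $\<D_z\kappa,\db\kappa\>dz^4$ is holomorphic by the Willmore and Ricci equations, so it vanishes on $S^2$ (as in \cite[Section 4]{MPW}). Thus $D_z\Pi_0\perp\Pi_0$. Also $D_z\Pi_0\not\subset\Pi_0$, since otherwise $y$ would lie in $S^6$. So for generic $(z,\mu)$ the vector
\[
\eta_1=D_z\db\kappa+\tfrac{\bar\mu}2D_z\kappa+|\kappa|^2\kappa
\]
is orthogonal to $\Pi_0$ and does not lie in $\Pi_0\oplus\bar\Pi_0$.

Use $(z,\mu)$ as coordinates on $\mathcal S\setminus\Sigma$, and let
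\[
Z=\partial_z+(\tfrac12\mu^2+s)\partial_\mu+2|\kappa|^2\partial_{\bar\mu}.
\]
Then $Z\hat Y=\frac\mu2\hat Y+2\eta$ and $\partial_{\bar\mu}\hat Y=\zeta$. Modulo $V_\C$ we have $Z\eta\equiv\eta_1$ and $\bar Z\eta\equiv\frac{\bar\mu}2\eta$. Let $v=\epsilon Z+\tau\partial_{\bar\mu}+\epsilon'\bar Z+\tau'\partial_\mu$ be an isotropic tangent field of a round sphere in $X$. Then $v\hat Y$ is isotropic. Since the sphere is umbilic, $vv\hat Y$ lies in $V_\C+\C\eta+\C\bar\eta$. These two conditions read
\[
8\epsilon\epsilon'|\eta|^2+\tau\tau'=0,\qquad
\epsilon(\epsilon\eta_1+\tau\kappa)+\epsilon'(\epsilon'\bar\eta_1+\tau'\bar\kappa)\in\C\eta+\C\bar\eta .
\]
Choose $\xi\in\bar\Pi_0$ with $\<\xi,\eta\>=0$ and $\<\xi,\kappa\>=1$, and put $a=\<\xi,\eta_1\>$. Pairing the second condition with $\xi$ and $\bar\xi$ gives $\epsilon(a\epsilon+\tau)=\epsilon'(\bar a\epsilon'+\tau')=0$. If $\epsilon\epsilon'\neq0$, the first condition becomes $8|\eta|^2+|a|^2=0$, which is false. If exactly one of $\epsilon,\epsilon'$ is nonzero, then $\eta_1\in\Pi_0\oplus\bar\Pi_0$, which is also false. So $v$ is tangent to the fibre.
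\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-emb} for $k<m$]
We first remove double sheets from the minimal surfaces. Each curve $F$ that we use is birational onto its image $C$, because $f$ is unbranched or has two consecutive monomials among its components. Also $C$ is not a line, so it is invariant under no nonzero translation and no homothety of infinite order.

Let $\sigma$ be a double sheet of $F+\bar F$. If $\sigma$ is holomorphic, then $F\circ\sigma-F$ is constant, hence zero, which contradicts birationality. If $\sigma$ is antiholomorphic, then $\bar C$ is a translate of $C$. This cannot hold for both $F$ and $e^iF$, since $C$ would then be invariant under a homothety of ratio $e^{2i}$. Replacing $F$ by $e^iF$ if necessary, we may assume that there is no double sheet.

We keep the notation of Section~\ref{sec-imm}. Let $j\geq2$, so that $n\geq7$. We choose $y_1$ embedded by Lemma~\ref{lem-emb}(a). For $1\leq i<j$, Lemma~\ref{lem-osc}(2) and \eqref{eq-J} show that $y_i$ has $\rk\Pi_0=2$. So $y_2,\dots,y_j$ can be chosen embedded by Lemma~\ref{lem-emb}(b), with any $t$ in the last step.

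Let $j=1$, so that $n\geq5$ and $m\geq1$. Lemma~\ref{lem-emb}(a) gives embeddings with $d=2d_0-2$ and $d=2d_0-1$ whenever $y_0$ can be chosen with $d_0$ ends. This is possible for all $d_0\geq\ell-1$, except for $d_0=2m+5$ when $n=2m+3$. For the two missing values we use Lemma~\ref{lem-mono} with $A=\{0,2,3,\dots,2m+4,2m+6\}$. Here $d_0=2m+6$ and $b=2$, so Remark~\ref{rem-branch} gives $d=4m+8$ and $d=4m+9$.
\end{proof}

\subsection{The case $k=m$}
A minimal surface with $d\geq2$ planar ends passes $d$ times through the point at infinity, so it is not embedded in $S^n$. This settles case (2) of Theorem~\ref{thm-main}, and only totally isotropic spheres in $S^{2m+2}$ remain.

We use the fact that a maximal isotropic subspace of $\R^{2m+4}_1\otimes\C$ contains exactly one real line. It contains at most one because the signature is Lorentzian. If it contained none, $\R^{2m+4}_1$ would carry an orthogonal complex structure, which its signature forbids.

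\begin{proof}[Proof of necessity]
Let $y$ be embedded and of type $(m,m)$. The Ricci equation and \eqref{eq-energy} give
\begin{equation}\label{eq-Pi}
\deg\bar\Pi=2-2d .
\end{equation}
If $m=1$, the normal bundle of $y$ in $S^4$ thus has nonzero Euler number, which is impossible for an embedding. So $m\geq2$.

By \eqref{eq-str}, $\bar\Pi$ is a holomorphic subbundle of the trivial bundle $\C^{n+2}$. Its second fundamental form has rank $\rk\Pi_0=1$ and takes values in $T$. It contains no nonzero constant vector, since $y$ is full. Hence $\bar\Pi=\Span\{g,\dots,g^{(m-1)}\}$ for a rational curve $g$, and $g,\dots,g^{(m)}$ span an isotropic space.

Suppose that the linear span of the curve $g$ is isotropic. Then it is orthogonal to a real null vector, which must lie in $V$. So $y$ is minimal with $d\geq2$ ends, a contradiction. Hence $g$ satisfies \eqref{eq-iso} for some $r\geq m+1$, and it spans a space of dimension $h\geq2m+3$. By the classical Pl\"ucker formulas, $-\deg\bar\Pi\geq m(h-m)\geq m(m+3)$. By \eqref{eq-Pi}, $d\geq\frac12(m+1)(m+2)$.
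\end{proof}

\begin{proof}[Proof of sufficiency]
Let $m\geq2$ and $t\geq0$. Take the curve of Lemma~\ref{lem-mono} with $r=m+1$ and
\[
A=\{0,\ t+1,t+2,\dots,t+2m+1,\ 2t+2m+2\}.
\]
Let $E_i\subset\C^{2m+3}$ be its osculating bundles. The bundle $E_{m+1}$ is isotropic. From the exponents we read off that it is an injective immersion into the Grassmannian, that $E_{m+1}(0)\cap E_{m+1}(\infty)=0$, and that $\deg E_m=-m(m+3)-2t$.

Embed $\C^{2m+3}$ isometrically in $\R^{2m+4}_1\otimes\C$, and let $\II$ be one of the two maximal isotropic bundles containing $E_{m+1}$. Then $\II\cap\C^{2m+3}=E_{m+1}$. The skew form $\<\partial_z\,\cdot\,,\cdot\>$ on $\II$ is nowhere zero and annihilates $E_m$, so its kernel is exactly $E_m$.

For $p\neq q$ the spaces $\II_p$ and $\II_q$ are distinct and belong to the same family, so $\dim(\II_p\cap\II_q)\leq m$. Off an algebraic curve of pairs $(p,q)$ this dimension is at most one. Hence the lines contained in some $E_m(p)$, or in some $\II_p\cap\II_q$, form a set of complex dimension at most $m$ in the complex quadric. The real quadric $S^n$ has real codimension $2m+2$, and $SO(n+2,\C)$ acts transitively on the complex quadric. After applying a generic element of this group, none of these lines is real.

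Let $y(p)=[Y(p)]$ be the real line in $\II_p$. Then $y$ is injective. It is conformal since $Y_{\zb}\in\II$, and it is immersed since $Y\notin E_m$ implies $Y_z\notin\II$. Sections of $\II$ and their $z$-derivatives are orthogonal to $E_m$, so $E_m\subset V_\C^\perp$ and $\II=T\oplus E_m$. It follows that $E_m$ is $D$-parallel and contains $\bar\kappa$. As in \cite[Section 5]{MPW}, the normal vector $\db\db\kappa+\frac{\bar s}2\kappa$ is then both real and isotropic. So $y$ is a totally isotropic Willmore embedding.

We have $\bar\Pi\subset E_m$. By \eqref{eq-str}, $E_m\cap\Pi^\perp$ is a constant subspace, hence zero. Thus $\bar\Pi=E_m$ and $y$ is full. The second fundamental form of $E_m$ has rank one, so $\rk\Pi_0=1$ and the type is $(m,m)$. Finally, \eqref{eq-Pi} gives $d=\frac12(m+1)(m+2)+t$.
\end{proof}

\end{document}
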